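\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trank}{R}
\DeclareMathOperator{\rank}{rank}
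\DeclareMathOperator{\sym}{sym}

\title{Orbit Decompositions and the Exponent of Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grochow and Moore (arXiv:1612.01527, 2016) proposed to construct matrix multiplication algorithms from group orbits. In their ansatz a finite group acts by conjugation in an irreducible representation, and every product but one is a translate of a single product. Strassen's algorithm has this form. For larger matrices their construction uses $n^3-n+1$ products, and they left open whether other highly symmetric families can do better.

We prove that the ansatz attains the matrix multiplication exponent $\omega$. For every $\eps>0$ there is a group of order at most $D^{\omega+\eps}$, with an irreducible representation of dimension $D$, such that $D\times D$ matrix multiplication is given by one orbit. In particular, single orbits reach every exponent above $9/4$. We prove that the matrix generating the orbit must have large rank. We also show that, for the same groups, the cubic form $\tr(X^3)$ is the sum of the cubes of one orbit of linear forms.
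\end{abstract}

\tableofcontents

\section{Introduction}

Many of the known algorithms for multiplying small matrices have large symmetry groups \cite{Bur14,CILO,BILR}, and prescribing a symmetry group is a standard way to search for new ones \cite{GM16,MP25}. We study what such a prescription costs asymptotically. We consider the extreme case, in which the group permutes the products of the algorithm transitively, and we show that it costs nothing in the exponent.

\subsection{Motivation: Highly symmetric algorithms}

Bilinear algorithms for multiplying $D\times D$ complex matrices correspond to decompositions of the tensor
\[
\MM_D=\sum_{a,b,c=1}^D E_{ab}\otimes E_{bc}\otimes E_{ca}
\]
into rank-one tensors. Let $G$ be a finite group with an element $\sigma$ of order three and a real irreducible representation $\rho$ of dimension $D$. Write $gX=\rho(g)X\rho(g)^{-1}$ for the action on matrices. Grochow and Moore \cite{GM16} suggested looking for a matrix $m$ such that
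\begin{equation}\label{eq:ansatz}
\MM_D=\one\otimes\one\otimes\one+\sum_{g\in G} gm\otimes g\sigma m\otimes g\sigma^2 m .
\end{equation}
The entire algorithm is then encoded by one matrix, and the equations for that matrix are organized by the representation theory of $G$.

For $G=\fS_3$ and $D=2$ they recover Strassen's algorithm \cite{Str69} in this way. For every $D$ they obtain an orbit with $D^3-D$ terms, which for $D\geq 3$ gives a worse exponent than Strassen's. They express the hope that constructions with several orbits will give optimal decompositions \cite[Section~4]{GM16}. In \cite{GM17} they observe that their construction cannot directly improve the exponent, and they leave open whether there are other families of highly symmetric algorithms. To our knowledge, no solution of~\eqref{eq:ansatz} with exponent below $\log_2 7$ was known.

\subsection{From arbitrary algorithms to a single orbit}

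We settle the question at the level of exponents, and one orbit turns out to be enough. For every $\eps>0$ we construct solutions of~\eqref{eq:ansatz} with $|G|\leq D^{\omega+\eps}$ (Theorem~\ref{th:main}). No solution can have $|G|+1<D^\omega$, so this is optimal. The term $\one\otimes\one\otimes\one$ may also be omitted. Together with the bound $\omega\leq 9/4$ \cite{OAI26}, the theorem gives single-orbit algorithms with at most $D^{9/4+\eps}$ products.

The proof converts an arbitrary algorithm into an orbit (Theorem~\ref{th:conversion}). In Section~\ref{sec:specht} we compress a tensor power of the algorithm to a Specht module. This gives an algorithm with few orbits under a symmetric group. In Section~\ref{sec:wreath} we take a second tensor power and pass to a wreath product. There we mark each orbit in a small set of tensor factors and add up the marked representatives. The marks make the mixed terms vanish or cancel.

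We do not obtain a new bound on $\omega$, and we make no claim about optimal algorithms for any fixed size. Our matrices $m$ are complex, and the dimensions $D$ are very large. For $D>2$ Grochow and Moore search among matrices $m$ of rank one. That restriction has to be dropped, because it forces a cubic number of products (Proposition~\ref{prop:rank-one}).

\subsection{Sums of cubes}

Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{CHILO} proved that $\omega$ is also the growth exponent of the Waring rank of the cubic form $\tr(X^3)$. Conner \cite{Con17} found a very symmetric Waring decomposition for $3\times3$ matrices. This led to the proposal of bounding $\omega$ by means of sequences of finite groups (see \cite{Lan18}). We show that this approach too can reach $\omega$, with a single orbit of cubes (Theorem~\ref{th:cubes}).

\subsection{Related work}

The symmetry groups of specific algorithms are studied in \cite{Bur14,CILO,BILR}. The idea of imposing a group in advance was suggested independently in \cite{GM16} and \cite{CILO}. Computer searches under symmetry constraints have produced new algorithms for small sizes \cite{MP25} and have excluded others \cite{Yang24}.

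The group-theoretic approach of Cohn and Umans \cite{CU03} is different from the one considered here, since it embeds matrix multiplication into a group algebra. We do share a device with it: Cohn, Kleinberg, Szegedy and Umans \cite{CKSU05} use a wreath product with a symmetric group to turn many simultaneous constructions into one. Spending a negligible part of a tensor power on labels that remove mixed terms is a technique that Christandl, Fawzi, Ta and Zuiddam \cite{CFTZ} use to make a restriction apply the same linear map on every leg. Our labels are of another kind. They have to be built inside an irreducible representation and survive averaging over the group.

\section{Orbit decompositions}\label{sec:orbit}

In this section we fix notation, show that matrices of rank one do not suffice, and state the main theorems. All vector spaces are complex and finite-dimensional.

\subsection{Orbit decompositions and the orbit exponent}

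For a vector space $V$ we write $\MM_V\in\End(V)^{\otimes 3}$ for the matrix multiplication tensor. As an operator on $V^{\otimes3}$ it is the cyclic permutation of the three factors. It is therefore independent of the choice of basis and invariant under simultaneous conjugation. It is also invariant under the cyclic shift of its three legs, and $\MM_{V\otimes W}=\MM_V\otimes\MM_W$ after regrouping. Applying the trace to any one leg gives
\[
\Omega=\sum_{a,b}E_{ab}\otimes E_{ba}.
\]
We write $\trank$ for tensor rank. We use the standard facts that $\trank(\MM_n)\geq n^{\omega}\geq n^2$ and $\trank(\MM_n)=n^{\omega+o(1)}$ \cite[Chapter~15]{BCS}.

\begin{definition}[Orbit decomposition and orbit exponent]
Let $G$ be a finite group, let $\sigma\in G$ have order three, and let $\rho$ be a real irreducible representation of dimension $D\geq2$. Let $\eta\in\{0,1\}$. An \emph{orbit decomposition} of type $\eta$ is an identity
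\[
\MM_D=\eta\,\one\otimes\one\otimes\one+\sum_{g\in G} gm\otimes g\sigma m\otimes g\sigma^2 m
\]
with $m\in\CC^{D\times D}$. We call $m$ the \emph{seed}. The \emph{orbit exponent} $\omega_{\mathrm{orb}}$ is the infimum of $\log_D(|G|+1)$ over all orbit decompositions of type $1$.
\end{definition}

Here ``real irreducible'' means irreducible over $\CC$ and realizable over the reals. Since $\trank(\MM_D)\geq D^\omega$, we have $\omega_{\mathrm{orb}}\geq\omega$.

\begin{example}
The standard representation of $\fS_3$ has an orbit decomposition of type $1$ \cite[Section~3]{GM16}. Hence $\omega_{\mathrm{orb}}\leq\log_2 7$. The tensor square of this decomposition is invariant under $\fS_3\times\fS_3$, but it has orbits of sizes $36$, $6$, $6$ and $1$.
\end{example}

\subsection{Seeds of rank one}

A standard flattening argument shows that a small group requires a seed of large rank.

\begin{proposition}\label{prop:rank-one}
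Every orbit decomposition satisfies $|G|\cdot\rank(m)^3\geq\frac23(D^3-D)$.
\end{proposition}
\begin{proof}
View both sides as operators on $(\CC^D)^{\otimes3}$. Each term of the orbit has rank $\rank(m)^3$. The operator $\MM_D$ is invertible, which settles the case $\eta=0$. Its fixed space has dimension $(D^3+2D)/3$, so $\MM_D-\one\otimes\one\otimes\one$ has rank $\frac23(D^3-D)$.
\end{proof}

Thus, for seeds of rank one, the bound $D^3-D$ of Grochow and Moore is optimal up to a factor $3/2$.

\subsection{Seeds of arbitrary rank}

When the seed is unrestricted, orbit decompositions are asymptotically as good as arbitrary ones:

\begin{theorem}\label{th:main}
For every $\eps>0$ there is a finite group $G$ with a real irreducible representation of dimension $D$, where $|G|\leq D^{\omega+\eps}$, that has orbit decompositions of both types. The dimension $D$ can be taken arbitrarily large. In particular, $\omega_{\mathrm{orb}}=\omega$.
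\end{theorem}

\begin{theorem}\label{th:cubes}
For the groups and representations of Theorem~\ref{th:main} there is a matrix $m'$ such that
\[
\tr(X^3)=\sum_{g\in G}\tr\bigl((gm')X\bigr)^3\qquad\text{for all }X\in\CC^{D\times D}.
\]
\end{theorem}

Inserting the bound $\omega\leq 9/4$ over $\CC$ from \cite{OAI26}, which is used nowhere else, we get:

\begin{corollary}
For every $\eps>0$, equation~\eqref{eq:ansatz} has a solution with $|G|\leq D^{9/4+\eps}$.
\end{corollary}

An orbit decomposition of type $0$ gives one for $G^t$ in dimension $D^t$, with seed $m^{\otimes t}$. So the recursive algorithm obtained from Theorem~\ref{th:main} is a single orbit at every level of the recursion.

Both theorems follow from a more precise statement about one given algorithm.

\begin{theorem}\label{th:conversion}
Let $n\geq12$ and suppose that $\MM_n$ is a sum of $r$ rank-one tensors. Then there is a group $G=\fS_N\wr\fS_j$ with a real irreducible representation of dimension $D\geq(n/11)^N$, where $N\geq 6n^2$, such that
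\[
\frac{\log|G|}{\log D}\leq\frac{\log(7\cdot5^{12}\,r)}{\log(n/11)} .
\]
This representation has orbit decompositions of both types, and there is a matrix $m'$ as in Theorem~\ref{th:cubes}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} and Theorem~\ref{th:cubes}]
Take $r=\trank(\MM_n)=n^{\omega+o(1)}$ in Theorem~\ref{th:conversion}. As $n\to\infty$, the bound tends to $\omega$ and $D$ tends to infinity.
\end{proof}

The next two sections prove Theorem~\ref{th:conversion}. For a finite group $\Gamma$ acting linearly on a vector space we use the notation
\[
[x,y,z]_\Gamma=\frac1{|\Gamma|}\sum_{g\in\Gamma}gx\otimes gy\otimes gz,\qquad
[x,y]_\Gamma=\frac1{|\Gamma|}\sum_{g\in\Gamma}gx\otimes gy,
\]
and we call $[x,y,z]_\Gamma$ an \emph{average}. It is trilinear, and $[gx,gy,gz]_\Gamma=[x,y,z]_\Gamma$ for $g\in\Gamma$. We will absorb scalar coefficients into $x$ without comment.

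\section{Few orbits under a symmetric group}\label{sec:specht}

In this section we turn the given algorithm into one with few orbits in an irreducible representation. We then split off one average that accounts for all traces, and we write the remainder in two ways. The representation theory that we use can be found in \cite{FH}.

\subsection{A rectangular Specht module}

Fix $n\geq 12$ and a decomposition $\MM_n=\sum_{s=1}^r a_s\otimes b_s\otimes c_s$. Note that $r\geq n^2$. Put
\[
k=\lceil 6r/n\rceil,\qquad N=kn,\qquad\text{so that}\qquad 6r\leq N\leq 7r\quad\text{and}\quad k\geq 6n .
\]
Let $\Gamma=\fS_N$ act on $W=(\CC^n)^{\otimes N}$ by permuting the factors. By Schur--Weyl duality, the Specht module of rectangular shape $(k^n)$ occurs in $W$ exactly once, since the corresponding representation of $\mathrm{GL}_n$ is $\det^k$. Let $V\subseteq W$ be this submodule, let $\Pi\colon W\to V$ be the equivariant projection, and let $d=\dim V$.

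The group $\Gamma$ acts on $A=\End(V)$ by conjugation. By Schur's lemma $A=\CC\one\oplus A_0$, where the space $A_0$ of traceless matrices contains no nonzero invariant vector. The \emph{compression} $\End(W)\to A$, $X\mapsto\Pi X|_V$, is equivariant and surjective. Applied to all three legs, it maps $\MM_W$ to $\MM_V$.

Let $H=\fS_6\subseteq\Gamma$ be the subgroup permuting $\{1,\dots,6\}$. Let $\av=\frac1{|H|}\sum_{h\in H}h$ be the projection of $A$ onto the space $A^H$ of $H$-fixed vectors. In this section all averages are over $\Gamma$.

\begin{lemma}\label{lem:dim}
We have $d\geq(n/11)^N$.
\end{lemma}
\begin{proof}
The product of the hook lengths of $(k^n)$ is
\[
\prod_{i=0}^{n-1}k!\binom{k+i}{i}\leq\bigl(k^k\,4^k\bigr)^n=(4k)^N,
\]
where we used $n\leq k$. The hook length formula gives $d\geq (N/e)^N/(4k)^N=(n/(4e))^N$, and $4e<11$.
\end{proof}

\begin{lemma}\label{lem:few}
The tensor $\MM_V$ is a sum of at most $4^N$ averages $[x,y,z]$ with $x,y,z\in A^H$.
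\end{lemma}
\begin{proof}
For a word $w\in[r]^N$ put $a_w=a_{w_1}\otimes\dots\otimes a_{w_N}$, and define $b_w$ and $c_w$ in the same way. The tensor $\MM_W=\sum_w a_w\otimes b_w\otimes c_w$ is invariant, so it equals $\sum_w[a_w,b_w,c_w]$. Each summand depends only on the multiset of letters of $w$. The number of multisets is $\binom{N+r-1}{N}\leq4^N$. Since $N>5r$, each of them is represented by a word that starts with six equal letters. For such a word, $a_w$, $b_w$ and $c_w$ are fixed by $H$. Now apply the compression.
\end{proof}

\subsection{The traceless remainder}

The identity matrix is fixed by the whole group, so it cannot carry a mark. We therefore collect all components of $\MM_V$ that involve the identity in a single average. For this we need the following lemma.

\begin{lemma}\label{lem:u}
There is a matrix $u\in A^H$ with $[u,u]=\Omega$ and $\tr u=\sqrt d$.
\end{lemma}
\begin{proof}
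See Appendix~\ref{app:u}.
\end{proof}

Fix such a matrix $u$, and define
\[
T_0=d^{-1/2}[u,u,u],\qquad Z=\MM_V-T_0,\qquad M=4^N+1,\qquad L=MN^6 .
\]

\begin{lemma}\label{lem:two-ways}
The tensor $Z$ can be written
\begin{enumerate}[\upshape(i)]
\item as a sum of at most $M$ averages $[x,y,z]$ with $x,y,z\in A^H$, and
\item as a sum of at most $L$ averages $[x,y,z]$ with $\av x=\av y=\av z=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying the trace to any one leg of $T_0$ gives $d^{-1/2}\tr(u)\,[u,u]=\Omega$. The same holds for $\MM_V$. Hence $Z\in A_0^{\otimes3}$. By Lemma~\ref{lem:few}, $Z$ is a sum of at most $M$ averages of $H$-fixed vectors. Apply the equivariant projection $A\to A_0$ to each leg. This proves (i), with the extra property that all vectors lie in $A_0$.

For (ii), consider $\Delta=\sum_s(1-s)$, where $s$ runs over the transpositions in $\Gamma$. This element is central in the group algebra. On an irreducible representation with character $\chi$ it acts as the scalar $\binom N2(1-\chi(s)/\chi(1))\geq0$. The scalar is zero only for the trivial representation, because transpositions generate $\Gamma$. So $\Delta$ is invertible on $A_0$.

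Let $x,y,z\in A_0$ and put $x'=\Delta^{-1}x$, $y'=\Delta^{-1}y$, $z'=\Delta^{-1}z$. Then
\[
[x,y,z]=\sum_{s,s',s''}\bigl[(1-s)x',\,(1-s')y',\,(1-s'')z'\bigr],
\]
a sum with at most $N^6$ terms. Three transpositions move at most six points. So for each term there is a $g\in\Gamma$ that conjugates $s$, $s'$ and $s''$ into $H$. Applying $g$ to the three vectors does not change the average. It replaces $(1-s)x'$ by $(1-gsg^{-1})gx'$, which is killed by $\av$, and likewise for the other two vectors.
\end{proof}

\section{One orbit under a wreath product}\label{sec:wreath}

In Section~\ref{sec:specht} we wrote $\MM_V$ as $T_0$ plus a remainder with two short expansions. In this section we use both expansions to write a tensor power of $\MM_V$ as a single average. Put
\[
K=M^2,\qquad Q=24L,\qquad j=9K^2Q=216\,M^5N^6 .
\]
Since $N\leq M$ and $M>4^{24}$, we have
\begin{equation}\label{eq:params}
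j+1\leq M^{12}\qquad\text{and}\qquad (j+1)^{M+1}\leq M^{12(M+1)}\leq 2^{K}.
\end{equation}
Let $G=\Gamma\wr\fS_j$ act on $V^{\otimes j}$, and put $D=d^j$. This representation is real, and it is already irreducible under $\Gamma^j$. The group $G$ acts by conjugation on $B=\End(V^{\otimes j})=A^{\otimes j}$. We call the $j$ tensor factors \emph{positions}. From now on, averages of vectors in $B$ are over $G$.

\subsection{Marked vectors}

Divide the positions into $3K^2Q$ \emph{blocks} of three, and index the blocks by the tuples
\[
(\theta,\kappa,i,q)\in\ZZ/3\times[K]\times[K]\times[Q].
\]
We say that an element of $\fS_j$ \emph{permutes blocks} if it maps each block to a block in an order-preserving way. Let $\sigma\in\fS_j\subseteq G$ be the element of this kind that sends $(\theta,\kappa,i,q)$ to $(\theta+1,\kappa,i,q)$. It has order three. For a block $\beta$, let $\av_\beta$ be the operator on $B$ that applies $\av$ in the three positions of $\beta$. This is the average over a subgroup $H^3$ of $G$.

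\begin{definition}[Marked vectors]
Let $S$ be a set of blocks. A vector $x\in B$ is \emph{marked on $S$} if $\av_\beta x=0$ for all $\beta\in S$ and $\av_\beta x=x$ for all $\beta\notin S$. A triple of vectors is marked on $S$ if each of its members is. We call $|S|$ the \emph{weight} of the triple.
\end{definition}

The vectors marked on $S$ form a linear subspace. If $\tau$ permutes blocks and $x$ is marked on $S$, then $\tau x$ is marked on $\tau S$.

For $\theta\in\ZZ/3$, $\kappa\in[K]$ and $w\in[Q]^\kappa$, define
\[
S(\theta,w)=\{(\theta,\kappa,i,w_i):1\leq i\leq\kappa\}.
\]
Let $\cS$ be the family of all these sets. The next lemma says that, for marks taken from $\cS$, very few mixed terms survive averaging.

\begin{lemma}\label{lem:merge}
Let $v\in B$ be marked on the empty set. Let $(x_\alpha,y_\alpha,z_\alpha)$ be triples that are marked on pairwise distinct members of $\cS$. Put $x=v+\sum_\alpha x_\alpha$, $y=v+\sum_\alpha y_\alpha$ and $z=v+\sum_\alpha z_\alpha$. Then
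\[
[x,y,z]=[v,v,v]+\sum_\alpha[x_\alpha,y_\alpha,z_\alpha]
+\sum_\alpha\bigl([x_\alpha,y_\alpha,v]+[x_\alpha,v,z_\alpha]+[v,y_\alpha,z_\alpha]\bigr).
\]
\end{lemma}
\begin{proof}
Expand by trilinearity, and consider a term whose three vectors are marked on $S,S',S''\in\cS\cup\{\emptyset\}$. Suppose that some block $\beta$ lies in exactly one of these three sets. Then the subgroup $H^3$ belonging to $\beta$ fixes two of the vectors and averages the third to zero. So the term vanishes.

Now suppose that there is no such block, and that not all three sets are empty. Sets with different parameters $(\theta,\kappa)$ are disjoint. Hence at least two of the three sets are nonempty, and all nonempty ones have the same $(\theta,\kappa)$. Consider the corresponding two or three words. In each coordinate no letter occurs exactly once, so all letters in that coordinate agree. Thus the nonempty sets are equal. The terms with this property are the ones listed.
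\end{proof}

\subsection{Decomposition into marked triples}

There are $Q^\kappa$ words of length $\kappa$, so triples of small weight have few marks available. We now show that there are correspondingly few triples of small weight.

\begin{lemma}\label{lem:marked}
Let $\eta\in\{0,1\}$. There is a decomposition
\[
\MM_D-\eta\,\one\otimes\one\otimes\one=[v,v,v]+\sum_t[a_t,b_t,c_t]
\]
with the following properties. The vector $v$ is fixed by $H\wr\fS_j$. Each triple $(a_t,b_t,c_t)$ is marked, with weight between $1$ and $K$. For each $\kappa$ there are at most $(2L)^\kappa$ triples of weight $\kappa$.
\end{lemma}
\begin{proof}
For $\Gamma$-invariant tensors $\phi_1,\dots,\phi_j\in A^{\otimes3}$, let $\phi_1\cdots\phi_j\in B^{\otimes3}$ be the average of $\phi_1\otimes\dots\otimes\phi_j$ over $\fS_j$. This product is multilinear and commutative, and
\begin{equation}\label{eq:product}
\Bigl[\bigotimes_i x_i,\ \bigotimes_i y_i,\ \bigotimes_i z_i\Bigr]_G=\prod_{i=1}^j[x_i,y_i,z_i]_\Gamma .
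\end{equation}
In this notation,
\[
\MM_D=(T_0+Z)^j=T_0^{\,j}+\sum_{\ell=1}^j\binom j\ell\, T_0^{\,j-\ell}Z^\ell .
\]

\emph{The terms with $\ell\geq1$.} Put $\kappa=\min(\ell,K)$. Expand $\kappa$ of the factors $Z$ by Lemma~\ref{lem:two-ways}(ii), and the other $\ell-\kappa$ factors by Lemma~\ref{lem:two-ways}(i). The first expansion has at most $L^\kappa$ terms. By commutativity, the second has at most $(j+1)^M$ distinct monomials.

By~\eqref{eq:product}, each resulting product is the average of a triple of product vectors. We are free to choose the order of the factors, and we place the $\kappa$ factors of the first kind in distinct blocks. In all other positions the three vectors have $H$-fixed factors. So the triple is marked and has weight $\kappa$.

For $\kappa<K$ only $\ell=\kappa$ contributes, and we get at most $L^\kappa$ triples. For $\kappa=K$ we get at most $j(j+1)^ML^K\leq(2L)^K$ triples, by~\eqref{eq:params}.

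\emph{The term $T_0^{\,j}$ and the identity.} Put $U=u^{\otimes j}$. This vector is fixed by $H\wr\fS_j$, it has trace $\sqrt D$, and $T_0^{\,j}=D^{-1/2}[U,U,U]$. Let $U_0$ be its traceless part. For $\mu\in\CC$ put $U_\mu=U_0+\mu D^{-1/2}\one$, so that $U_1=U$.

Let $F=[U_0,U_0,U_0]$ and $F'=[\one,U_0,U_0]+[U_0,\one,U_0]+[U_0,U_0,\one]$. The $G$-average of $U_0$ is zero by Schur's lemma. Hence, for $\mu\neq0$,
\[
\mu^{-1}D^{-1/2}[U_\mu,U_\mu,U_\mu]=\mu^{-1}D^{-1/2}F+D^{-1}F'+\mu^2D^{-2}\,\one\otimes\one\otimes\one .
\]
Choose $\mu$ with $\mu^2=1-\eta D^2$, which is nonzero. Comparing with the case $\mu=1$ gives
\[
T_0^{\,j}-\eta\,\one\otimes\one\otimes\one=[v,v,v]+(1-\mu^{-1})D^{-1/2}F,
\]
where $v$ is $U_\mu$ multiplied by a cube root of $\mu^{-1}D^{-1/2}$. The vector $v$ is fixed by $H\wr\fS_j$.

It remains to write $F$ as a sum of at most $L$ averages of marked triples of weight one. For a transposition $s\in\Gamma$, let $s^{(i)}\in G$ act as $s$ in position $i$. The element $\sum_{i,s}(1-s^{(i)})$ is central in the group algebra of $G$. On an irreducible $\Gamma^j$-module it acts as the sum of the $j$ nonnegative scalars from the proof of Lemma~\ref{lem:two-ways}. It is therefore invertible on the traceless matrices in $B$. Thus $U_0=\sum_{i,s}(1-s^{(i)})Y$ for a unique traceless $Y$, and $Y$ is fixed by $H\wr\fS_j$. We find
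\[
F=\sum_{i,i',i''}\ \sum_{s,s',s''}\bigl[(1-s^{(i)})Y,\ (1-s'^{(i')})Y,\ (1-s''^{(i'')})Y\bigr].
\]
Fix a block $\beta$. Since $\fS_j$ fixes $Y$, in each term we may move $i,i',i''$ into $\beta$ without changing the average. After collecting equal terms, at most $27N^6\leq L$ terms remain. In each of them, choose $g\in\Gamma$ that conjugates $s,s',s''$ into $H$, and apply $g$ in the three positions of $\beta$ to all three vectors. The new vectors are killed by $\av_\beta$, and they are still fixed by $H$ in every position outside $\beta$. So the triple is marked on $\{\beta\}$. In total we have at most $2L$ triples of weight one.
\end{proof}

\subsection{Merging the triples}

We can now finish the proof. The mixed terms that are left in Lemma~\ref{lem:merge} will cancel, because we use three copies of each triple, scaled by the cube roots of unity.

\begin{proof}[Proof of Theorem~\ref{th:conversion}]
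We first bound the size of $G$. By~\eqref{eq:params} and $M\leq5^N$,
\[
|G|=(N!)^j\,j!\leq(N^NM^{12})^j\leq(5^{12}N)^{Nj}\leq(7\cdot5^{12}r)^{Nj}.
\]
By Lemma~\ref{lem:dim}, $D\geq(n/11)^{Nj}$. This proves the stated bounds.

\emph{Orbit decompositions.} Fix $\eta$ and take the decomposition of Lemma~\ref{lem:marked}. Write $(f_t^0,f_t^1,f_t^2)=(a_t,b_t,c_t)$, with upper indices modulo three, and let $\zeta=e^{2\pi i/3}$. We have $3(2L)^\kappa\leq Q^\kappa$ for all $\kappa\geq1$. So for every $t$ and every $\nu\in\ZZ/3$ we can choose $\tau_{t,\nu}\in\fS_j$, permuting blocks, such that the triples $\tau_{t,\nu}(a_t,b_t,c_t)$ are marked on pairwise distinct sets of the form $S(0,w)$. For $\alpha=(t,\nu,\theta)$ with $\theta\in\ZZ/3$, define
\[
(x_\alpha,y_\alpha,z_\alpha)=9^{-1/3}\,\zeta^\nu\,\sigma^{-\theta}\tau_{t,\nu}\,\bigl(f_t^{\theta},f_t^{\theta+1},f_t^{\theta+2}\bigr).
\]
These triples are marked on pairwise distinct members of $\cS$. Let $x,y,z$ be as in Lemma~\ref{lem:merge}. Since $\sigma v=v$, shifting the index $\theta$ shows that
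\[
y=\sigma x\qquad\text{and}\qquad z=\sigma^2x .
\]

We evaluate the two sums in Lemma~\ref{lem:merge}. The permutation $\sigma^{-\theta}\tau_{t,\nu}$ fixes $v$, so
\[
[x_\alpha,y_\alpha,v]=9^{-2/3}\,\zeta^{2\nu}\,[f_t^\theta,f_t^{\theta+1},v].
\]
The sum of these terms over $\nu$ is zero. The same applies to the other two kinds of mixed terms. For the remaining sum we get
\[
\sum_\alpha[x_\alpha,y_\alpha,z_\alpha]=\frac13\sum_{\theta}\sum_t[f_t^\theta,f_t^{\theta+1},f_t^{\theta+2}]=\sum_t[a_t,b_t,c_t].
\]
The last equality holds because $\sum_t[a_t,b_t,c_t]=\MM_D-\eta\,\one\otimes\one\otimes\one-[v,v,v]$ is invariant under the cyclic shift of the legs. We conclude that
\[
[x,\sigma x,\sigma^2x]=\MM_D-\eta\,\one\otimes\one\otimes\one .
\]
Hence $m=|G|^{-1/3}x$ is the seed of an orbit decomposition of type $\eta$.

\emph{Sums of cubes.} Take $\eta=0$, and let $\sym$ denote the average over the six permutations of the legs. The polarization identity gives
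\[
\sym[a,b,c]=\frac1{24}\sum_{\delta,\delta'=\pm1}\delta\delta'\,[a+\delta b+\delta'c,\ a+\delta b+\delta'c,\ a+\delta b+\delta'c].
\]
Apply this to each triple of Lemma~\ref{lem:marked}, and absorb the coefficients by taking cube roots. We obtain
\[
\sym\MM_D=[v,v,v]+\sum_t[p_t,p_t,p_t],
\]
where each $p_t$ is marked, and at most $4(2L)^\kappa$ of them have weight $\kappa$. We have $12(2L)^\kappa\leq Q^\kappa$. So we can again choose permutations $\tau_{t,\nu}$ such that the vectors $\tau_{t,\nu}p_t$ are marked on pairwise distinct members of $\cS$. Put
\[
x'=v+3^{-1/3}\sum_{t,\nu}\zeta^\nu\,\tau_{t,\nu}\,p_t .
\]
By Lemma~\ref{lem:merge} and the same cancellation, $[x',x',x']=\sym\MM_D$. Finally, apply the linear form $Y\mapsto\tr(YX)$ to each of the three legs. This maps $\sym\MM_D$ to $\tr(X^3)$. Hence $m'=|G|^{-1/3}x'$ has the required property.
\end{proof}

\begin{thebibliography}{99}

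\bibitem{BILR} G.~Ballard, C.~Ikenmeyer, J.~M. Landsberg and N.~Ryder. The geometry of rank decompositions of matrix multiplication II: $3\times3$ matrices. arXiv:1801.00843, 2018.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Bur14} V.~P. Burichenko. On symmetries of the Strassen algorithm. arXiv:1408.6273, 2014.

\bibitem{CHILO} L.~Chiantini, J.~D. Hauenstein, C.~Ikenmeyer, J.~M. Landsberg and G.~Ottaviani. Polynomials and the exponent of matrix multiplication. arXiv:1706.05074, 2017.

\bibitem{CILO} L.~Chiantini, C.~Ikenmeyer, J.~M. Landsberg and G.~Ottaviani. The geometry of rank decompositions of matrix multiplication I: $2\times2$ matrices. arXiv:1610.08364, 2016.

\bibitem{CFTZ} M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam. Symmetric subrank of tensors and applications. arXiv preprint, 2021.

\bibitem{CKSU05} H.~Cohn, R.~Kleinberg, B.~Szegedy and C.~Umans. Group-theoretic algorithms for matrix multiplication. In \emph{Proceedings of FOCS}, 2005.

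\bibitem{CU03} H.~Cohn and C.~Umans. A group-theoretic approach to fast matrix multiplication. In \emph{Proceedings of FOCS}, 2003.

\bibitem{Con17} A.~Conner. A rank 18 Waring decomposition of $sM_{\langle3\rangle}$ with 432 symmetries. arXiv:1711.05796, 2017.

\bibitem{FH} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{GM16} J.~A. Grochow and C.~Moore. Matrix multiplication algorithms from group orbits. arXiv:1612.01527, 2016.

\bibitem{GM17} J.~A. Grochow and C.~Moore. Designing Strassen's algorithm. arXiv:1708.09398, 2017.

\bibitem{Lan18} J.~M. Landsberg. The complexity of matrix multiplication: developments since 2014. arXiv:1811.11667, 2018.

\bibitem{MP25} J.~Moosbauer and M.~Poole. Flip graphs with symmetry and new matrix multiplication schemes. arXiv:2502.04514, 2025.

\bibitem{OAI26} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \url{https://github.com/openai/math}, 2026.

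\bibitem{Str69} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.}, 13:354--356, 1969.

\bibitem{Yang24} J.~Yang. Ruling out low-rank matrix multiplication tensor decompositions with symmetries via SAT. arXiv:2402.01011, 2024.

\end{thebibliography}

\appendix

\section{Multiplicities in the conjugation representation}\label{app:u}

Here we prove Lemma~\ref{lem:u}, in the notation of Section~\ref{sec:specht}. The rectangular shape of $V$ is needed for the following multiplicity bound.

\begin{lemma}\label{lem:mult}
Every irreducible representation $\pi$ of $\Gamma$ occurs in $A$ with multiplicity at most $\dim\pi^H$.
\end{lemma}
\begin{proof}
Let $\Gamma'=\fS_{N-6}$ permute $\{7,\dots,N\}$. By Pieri's rule, the $\Gamma'$-module $V^H$ is the direct sum of the Specht modules whose shapes arise from $(k^n)$ by removing a horizontal strip of six boxes. The only such shape is $(k^{n-1},k-6)$. So $V^H$ is irreducible.

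Let $C\subseteq A$ be the space of operators that are unchanged under both left and right multiplication by $H$. Then $C\subseteq A^H$, and $C\cong\End(V^H)$ as a $\Gamma'$-module. An irreducible $\Gamma'$-module $\psi$ occurs in $C$ with multiplicity
\[
\dim\Hom_{\Gamma'}(\psi\otimes V^H,V^H)\leq\frac{\dim(\psi\otimes V^H)}{\dim V^H}=\dim\psi .
\]
Hence $C$ is a quotient of the regular representation of $\Gamma'$, and so it is generated by one vector $x\in C$.

Next we show that $C$ generates $A$ as a $\Gamma$-module. The space $\End(W)$ is spanned by tensor products of $N$ matrix units. Since $N>5n^2$, in each such product some matrix unit occurs at least six times. So the product has a $\Gamma$-translate of the form $E_{ab}^{\otimes6}\otimes X$. This translate is unchanged under left and right multiplication by $H$, and therefore its compression lies in $C$. The compression is equivariant and surjective, so the translates of $C$ span $A$.

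It follows that $A$ is generated by the $H$-fixed vector $x$. Thus $A$ is a quotient of the permutation module $\CC[\Gamma/H]$. By Frobenius reciprocity, $\pi$ occurs in that module $\dim\pi^H$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
The symmetric bilinear form $\tr(XY)$ on $A$ is invariant and nondegenerate. Its dual tensor is $\Omega$, that is, $\Omega=\sum_iX_i\otimes X_i$ for every orthonormal basis $(X_i)$ of $A$.

Every irreducible representation $\pi$ of $\Gamma$ is real. So it carries a nondegenerate invariant symmetric bilinear form $(\cdot,\cdot)$, unique up to a scalar. Let $\Omega_\pi$ be the dual tensor of this form. By Schur's lemma,
\begin{equation}\label{eq:schur}
[p,p']=\frac{(p,p')}{\dim\pi}\,\Omega_\pi\qquad\text{for }p,p'\in\pi,
\end{equation}
and $[p,p']=0$ if $p$ and $p'$ lie in non-isomorphic irreducible representations.

Write $A=\bigoplus_\pi\pi\otimes M_\pi$, where $M_\pi$ is the multiplicity space. This decomposition is orthogonal. On $\pi\otimes M_\pi$ the trace form is the product of $(\cdot,\cdot)$ and a nondegenerate symmetric form on $M_\pi$. Choose an orthonormal basis $(q_{\pi,i})_i$ of $M_\pi$.

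The form on $\pi$ is nondegenerate on $\pi^H$, because averaging over $H$ is a self-adjoint projection. By Lemma~\ref{lem:mult} we can therefore choose orthonormal vectors $p_{\pi,i}\in\pi^H$, one for each $q_{\pi,i}$. Define
\[
u=\sum_\pi\sqrt{\dim\pi}\,\sum_i p_{\pi,i}\otimes q_{\pi,i}\ \in A^H .
\]
By~\eqref{eq:schur}, and after regrouping the factors,
\[
[u,u]=\sum_\pi\Omega_\pi\otimes\sum_iq_{\pi,i}\otimes q_{\pi,i}=\Omega .
\]
Applying the trace to both legs gives $(\tr u)^2=d$. After replacing $u$ by $-u$ if necessary, we have $\tr u=\sqrt d$.
\end{proof}

\end{document}
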